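\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathcal H}
\newcommand{\CC}{\mathcal C}
\newcommand{\GG}{\mathcal G}
\newcommand{\LL}{\mathfrak L}
\newcommand{\ii}{\mathrm i}
\newcommand{\id}{\mathrm{id}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Meas}{Meas}

\begin{document}

\title[A short proof of a reducibility theorem]{A Short Proof of Reducibility for the
1-d Quantum Harmonic Oscillator with Unbounded Oscillating Perturbations}
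\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Liang and Luo that
\[
\ii\partial_tu=-\partial_x^2u+x^2u+\e\la x\ra^\mu W(\nu x,\omega t)u,\qquad 0\le\mu<\tfrac13,
\]
is reducible in $\HH^1(\R)$ for most $\nu$ and $\omega$, when $W(\varphi,\theta)$ is
finitely differentiable and odd in $\varphi$. Cauchy's formula and one integration by
parts replace turning point theory. A linearly convergent iteration in a weighted
Fourier norm replaces the KAM theorem quoted in the original proof.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Statement of the results}
The subject of this paper is the equation
\begin{equation}\label{maineq}
\ii\partial_tu=Tu+\e\la x\ra^\mu W(\nu x,\omega t)u,\qquad T=-\partial_x^2+x^2,\quad x\in\R,
\end{equation}
where $0\le\mu<\frac13$ and $W:\T^d\times\T^n\to\R$ obeys
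\begin{equation}\label{odd}
W(-\varphi,\theta)=-W(\varphi,\theta).
\end{equation}
We begin by fixing the spaces and the parameters.

\noindent{\bf Hermite functions.} Let $(h_a)_{a\ge1}$ be the real orthonormal Hermite
basis of $L^2(\R)$, so that $Th_a=(2a-1)h_a$. Operators are identified with their
matrices in this basis.

\noindent{\bf The spaces $\HH^p$.} For $p\in\R$, $\HH^p$ consists of the
$u=\sum u_ah_a$ with $\|u\|_p^2=\sum a^p|u_a|^2<\infty$. By a solution in $\HH^1$ we mean
one in $C(\R,\HH^1)\cap C^1(\R,\HH^{-1})$.

\noindent{\bf Frequencies.} The vector $\omega$ lies in $D_0=[1,2]^n$. For fixed $A<B$,
$\gamma>0$ and $\tau>d-1$, the vector $\nu$ lies in the compact set
\[
\Omega_\gamma=\{\nu\in[A,B]^d:\ |k\cdot\nu|\ge\gamma|k|^{-\tau}\ \text{for all }
k\in\Z^d\setminus\{0\}\}.
\]
Each $k$ removes measure $O(\gamma|k|^{-\tau-1})$, so
$\Meas([A,B]^d\setminus\Omega_\gamma)=O(\gamma)$.

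Throughout, $\alpha=\frac1{12}-\frac\mu4$ and $\beta$ is any number with
\begin{equation}\label{beta}
\beta\ge7(n+3)(2+\alpha^{-1}).
\end{equation}

\begin{Theorem}\label{main}
Let $W\in C^s(\T^d\times\T^n)$ satisfy \eqref{odd}, where $s$ is an integer larger than
$\beta+d+n+\tau/2$. There are $\e_*,C>0$, independent of $\nu$ and $\omega$, with the
following property. For $0\le\e<\e_*$ there is a closed set
$\GG_\e\subset\Omega_\gamma\times D_0$ whose sections
$D_\e(\nu)=\{\omega:(\nu,\omega)\in\GG_\e\}$ satisfy
\begin{equation}\label{meas}
\Meas(D_0\setminus D_\e(\nu))\le c(n)\,\e^{\frac1{3(2+\alpha^{-1})}},\qquad\nu\in\Omega_\gamma,
\end{equation}
and on which \eqref{maineq} is reducible in $\HH^1$.

Namely, for $(\nu,\omega)\in\GG_\e$ there are operators $\Psi(\theta)$, unitary on
$L^2(\R)$ and invertible on $\HH^p$ for $|p|\le1$, and a real diagonal operator $Q$, such
that $u$ solves \eqref{maineq} in $\HH^1$ if and only if $v=\Psi(\omega t)u$ solves
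\begin{equation}\label{reduced}
\ii\partial_tv=Tv+\e Qv
\end{equation}
in $\HH^1$. For $0\le\iota\le\beta/4$ and $|p|\le1$,
\begin{equation}\label{Psi}
\|\Psi-\id\|_{C^\iota(\T^n,\LL(\HH^0,\HH^{2\alpha}))}
+\|\Psi-\id\|_{C^\iota(\T^n,\LL(\HH^p))}\le C\e^{1/2}.
\end{equation}
The operator $Q$ extends to a $C^1$ function of $\omega\in D_0$, and for every $p\in\R$,
\begin{equation}\label{Q}
\|Q\|_{\LL(\HH^p,\HH^{p+4\alpha})}+\|\partial_\omega Q\|_{\LL(\HH^p,\HH^{p+4\alpha})}\le C\e^{1/2}.
\end{equation}
\end{Theorem}

\begin{remark}
This contains Theorem 1.1 of Liang and Luo \cite{LL}. They take an integer
$\beta>18(n+3)(2+\alpha^{-1})(2+5\alpha^{-1})$ and $s\ge d+[1\vee\tau]+n+3+\beta$, which
implies our hypotheses. They obtain \eqref{Psi} for noninteger $\iota\le2\beta/9$ with
the larger bound $C\e^{1/3-3\iota/(2\beta)}$. They obtain \eqref{Q} with a constant on
the right and a Whitney derivative, and \eqref{meas} with the smaller exponent
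$\frac32(2+\alpha^{-1})^{-1}(2+5\alpha^{-1})^{-1}$.
\end{remark}

\begin{remark}
In \cite{LL} the set of good parameters is written $\Omega_\gamma\times D_\e$. The proof
there fixes $\nu$ and then applies a KAM theorem to a perturbation depending on $\nu$, so
its set $D_\e$ depends on $\nu$. We read the statement in that sense, and our notation
displays the dependence.
\end{remark}

The second result of \cite{LL} comes from the same argument.

\begin{Corollary}\label{cor}
Replace $W(\nu x,\theta)$ in \eqref{maineq} by
$\sum_{k\in\Lambda}(f_k(\theta)\sin kx+g_k(\theta)\cos kx)$, where
$\Lambda\subset\R\setminus\{0\}$ is finite and $f_k,g_k\in C^s(\T^n,\R)$ for an integer
$s>\beta+n$. Then the conclusions of Theorem \ref{main} hold without the parameter $\nu$,
and with $C$ on the right of \eqref{Q}.
\end{Corollary}

\subsection{Earlier work and the critical lemma}
For bounded quasi-periodic perturbations of $T$ see \cite{Wang,GT}, and for unbounded
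perturbations given by symbols see \cite{Bam}. The perturbation in \eqref{maineq} is not
such a symbol, since its derivatives in $x$ gain no decay. The recent theorem of Haus and
Wang \cite{HW} allows oscillation, but requires a potential that is bounded and analytic
in $\theta$.

The proof in \cite{LL} has two parts. One is the finitely differentiable KAM theorem of
\cite{LW19}, which is quoted. The other is a decay estimate for matrix elements, proved
by Langer's turning point theory and a long division into cases according to the turning
points and stationary points. The later papers \cite{LW20,XLWL} carry that method to
other potentials and phases. We keep the division into two parts and prove both. The
estimate takes the following form.

\begin{lemma}\label{critical}
There is an absolute constant $C$ such that, for $0\le\mu<\frac13$, $k\in\R\setminus\{0\}$
and $a,b\ge1$,
\[
\Big|\int_\R\la x\ra^\mu e^{\ii kx}h_a(x)h_b(x)\,dx\Big|\le C(1+|k|^{-1/2})(a+b)^{-2\alpha}.
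\]
\end{lemma}

This implies the bound $C(|k|\vee|k|^{-1})(ab)^{-\alpha}$ of \cite{LL}. Its proof uses no
pointwise information on $h_a$. For $\mu=0$ the integral is a Taylor coefficient of an
explicit entire function. On a suitable circle the Cauchy integrand is bounded by
Stirling's formula and satisfies a first order equation, which lets us integrate by
parts. The weight is then restored by writing $\la x\ra^\mu$ in terms of Gaussians.

Several ingredients have precedents. For $\mu=0$ the integral is a classical Laguerre
function. Elton \cite{Elton} estimated it near the diagonal by a Bessel expansion, and
mentioned the exponent $-1/6$ for a wider region. Cauchy integrals on adapted circles
were used for Jacobi polynomials by Haagerup and Schlichtkrull \cite{HS}. A related
estimate of our unweighted matrix elements, by Stirling's formula and a van der Corput
bound, is in \cite[Appendix G.3]{He}. Splitting off a sublevel set is van der Corput's
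argument \cite{Stein}, and the formula for $\la x\ra^\mu$ is the usual one for fractional
powers. Our matrix classes and the counting of resonances are variants of those in
\cite{GT,GP,LW19}. Iterating with linear convergence in weighted Fourier norms is an idea
of R\"ussmann, presented by P\"oschel in \cite{Pos}. Here we use polynomial weights, so
that no analytic smoothing is needed. The smooth cutoff of the small divisors is a
standard device.

Section \ref{sKAM} states and proves the KAM theorem. Section \ref{sApp} deduces
Theorem \ref{main} from it and Lemma \ref{critical}, which is proved in
Section \ref{sHer}. The Appendix checks some matrix inequalities.

\smallskip
\noindent{\it Notations.} We write $\la x\ra=(1+x^2)^{1/2}$, $\T=\R/2\pi\Z$, and
$|l|=\sum|l_i|$ for integer vectors. $\LL$ denotes bounded operators and $C^\iota$ the
H\"older class. Constants $C$ and $c(n)$ may change from line to line.

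\section{A KAM theorem}\label{sKAM}

\subsection{Setting}\leavevmode

\noindent\emph{Parameters.} Let $\Omega\subset\R^d$ be compact. Let $\CC$ be the space of
functions $f(\nu,\omega)$ whose $\omega$-derivatives of order at most two are continuous
on $\Omega\times D_0$. Its norm $\|f\|_\CC$ is the largest of the suprema of these
derivatives, so $\|fg\|_\CC\le4\|f\|_\CC\|g\|_\CC$.

\noindent\emph{Infinite matrices.} For $F=(F_{ab})_{a,b\ge1}$ with entries in $\CC$, put
\[
|F|_\alpha=\sup_{a,b}\,(a+b)^{2\alpha}\|F_{ab}\|_\CC,\qquad
|F|_{\alpha+}=\sup_{a,b}\,(a+b)^{2\alpha}(1+|a-b|)\|F_{ab}\|_\CC .
\]
The proof of the next lemma is in the Appendix.

\begin{lemma}\label{algebra}
With $C$ depending only on $\alpha$:

{\rm(i)} $|EF|_\alpha+|FE|_\alpha\le C|E|_{\alpha+}|F|_\alpha$ and
$|EF|_{\alpha+}\le C|E|_{\alpha+}|F|_{\alpha+}$.

{\rm(ii)} At each $(\nu,\omega)$, and for $|p|\le1$,
\[
\|E\|_{\LL(\HH^0,\HH^{2\alpha})}+\|E\|_{\LL(\HH^p)}\le C|E|_{\alpha+},\qquad
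\|F\|_{\LL(\HH^1,\HH^{-1})}\le C|F|_\alpha .
\]
\end{lemma}

\noindent\emph{Fourier norms.} For $F(\theta)=\sum_{l\in\Z^n}\hat F(l)e^{\ii l\cdot\theta}$
and $K\ge1$, put
\[
[F]_K=\sum_l\Big(1+\frac{|l|}K\Big)^\beta|\hat F(l)|_\alpha,\qquad
\|F\|_*=\sum_l(1+|l|)^{\beta/4}|\hat F(l)|_{\alpha+},
\]
and define $[F]_K^+$ like $[F]_K$, with $|\cdot|_{\alpha+}$ in place of $|\cdot|_\alpha$.
These norms are complete. The weights are submultiplicative, so Lemma \ref{algebra}(i) gives
\begin{equation}\label{prod}
[EF]_K+[FE]_K\le C[E]_K^+[F]_K,\qquad\|EF\|_*\le C\|E\|_*\|F\|_*,
\end{equation}
with $C$ independent of $K$. Clearly $[F]_{4K}\le[F]_K$. Since $1+y/4\le\frac12(1+y)$ for
$y\ge2$, we also have
\begin{equation}\label{tail}
[F]_{4K}\le2^{-\beta}[F]_K\quad\text{if }\hat F(l)=0\text{ for }|l|\le2K.
\end{equation}
This contraction drives the iteration. We call $F$ Hermitian, skew-Hermitian or unitary
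if it is so for all $\theta,\nu,\omega$.

\noindent\emph{Changes of variable.} Suppose that $U^{\pm1}$ are $C^1$ in $\theta$ with
values in both $\LL(\HH^1)$ and $\LL(\HH^{-1})$. By Lemma \ref{algebra}(ii) this holds
when $\|U^{\pm1}-\id\|_*<\infty$. For $H(\theta)\in\LL(\HH^1,\HH^{-1})$ define
\[
H^U=U^{-1}HU-\ii U^{-1}\omega\cdot\partial_\theta U\in\LL(\HH^1,\HH^{-1}).
\]
Then $(H^U)^V=H^{UV}$. If $u=U(\omega t)v$, then
\begin{equation}\label{change}
\ii\partial_tu-H(\omega t)u=U(\omega t)\big(\ii\partial_tv-H^U(\omega t)v\big).
\end{equation}

\subsection{The reducibility theorem}

\begin{Theorem}\label{KAM}
Let $P$ be Hermitian with $[P]_1\le M$. There are $\e_*,C>0$, depending only on
$n,\alpha,\beta,M$, such that for $0\le\e<\e_*$ there exist

{\rm(i)} a closed set $\GG_\e\subset\Omega\times D_0$ whose sections satisfy the bound
\eqref{meas} for all $\nu\in\Omega$;

{\rm(ii)} a unitary $U$ with $\|U^{\pm1}-\id\|_*\le C\e^{1/2}$;

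{\rm(iii)} a real diagonal $Q$, independent of $\theta$, with
$|Q-\diag\hat P(0)|_\alpha\le C\e^{1/2}$;

\noindent such that $(T+\e P)^U=T+\e Q$ on $\GG_\e$.
\end{Theorem}

\subsection{One step}
Let $K\ge1$ and $0<\kappa\le\frac12$. Let $N=T+Y$, where $Y$ is real, diagonal and
independent of $\theta$, with $|Y|_\alpha\le\frac14$. Put
\[
\Delta_{ab}(l)=l\cdot\omega+2(a-b)+Y_{aa}-Y_{bb},\qquad\delta_{ab}=\kappa(1+|a-b|),
\]
and note that
\begin{equation}\label{Y}
\|Y_{aa}-Y_{bb}\|_\CC\le\tfrac12\min(a,b)^{-2\alpha}.
\end{equation}
Let $\mathcal I$ be the set of triples $(l,a,b)$ with $|l|\le2K$ and $(l,a-b)\ne(0,0)$.
Let $\GG(N,K,\kappa)$ be the closed set of those $(\nu,\omega)$ at which
$|\Delta_{ab}(l)|\ge\delta_{ab}$ for all $(l,a,b)\in\mathcal I$.

\begin{lemma}\label{measure}
For each $\nu\in\Omega$, the set of $\omega\in D_0$ with $(\nu,\omega)\notin\GG(N,K,\kappa)$
has measure at most $c(n)K^{n+2}\kappa^{2\alpha/(1+2\alpha)}$.
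\end{lemma}

\begin{proof}
Suppose that $|\Delta_{ab}(l)|<\delta_{ab}$ for a triple in $\mathcal I$. By \eqref{Y} and
$|l\cdot\omega|\le2|l|$ we get $\frac32|a-b|<2|l|+1$. Hence $l\ne0$, $|a-b|\le4K$ and
$|\Delta_{ab}(l)|<5K\kappa$. If $l_i\ne0$, then
$|\partial_{\omega_i}\Delta_{ab}(l)|\ge\frac12$ on $D_0$, so a single triple removes
measure at most $20K\kappa$.

Let $L=\kappa^{-1/(1+2\alpha)}\ge1$. At most $c(n)K^{n+1}L$ of the relevant triples have
$\min(a,b)\le L$. For the others, \eqref{Y} gives
$|l\cdot\omega+2(a-b)|\le5K\kappa+L^{-2\alpha}$. This condition involves only $l$ and
$a-b$, so it describes at most $c(n)K^{n+1}$ slabs. The total measure removed is therefore
at most $c(n)K^{n+2}(L\kappa+L^{-2\alpha})$, which is the stated bound.
\end{proof}

\begin{lemma}\label{step}
Let $P$ be Hermitian, let $Z=\diag\hat P(0)$, and suppose that
$\eta:=K^2\kappa^{-3}[P]_K\le1$. There are a skew-Hermitian $S$, with $\hat S(l)=0$ for
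$|l|>2K$, and a Hermitian $P_+$ such that
\[
[S]_K^+\le C\eta,\qquad[P_+]_{4K}\le(2^{-\beta}+C\eta)[P]_K,\qquad
|\hat P_+(0)|_\alpha\le C\eta[P]_K,
\]
and $(N+P)^{e^S}=N+Z+P_+$ on $\GG(N,K,\kappa)$. Here $C$ depends only on $\alpha$.
\end{lemma}

\begin{proof}
Write $P=Z+R+P^>$, where $R$ collects the coefficients indexed by $\mathcal I$ and $P^>$
collects those with $|l|>2K$. Fix a smooth odd $\psi:\R\to\R$ with $\psi(y)=1/y$ for
$|y|\ge1$. On all of $\Omega\times D_0$ define
\[
\hat S_{ab}(l)=-\frac1{\delta_{ab}}\,\psi\Big(\frac{\Delta_{ab}(l)}{\delta_{ab}}\Big)\hat R_{ab}(l).
\]
Since $\Delta_{ba}(-l)=-\Delta_{ab}(l)$, the matrix $S$ is skew-Hermitian. For $|l|\le2K$
the first and second $\omega$-derivatives of $\Delta_{ab}(l)$ are at most $3K$ in modulus.
Thus $\|\psi(\Delta_{ab}(l)/\delta_{ab})\|_\CC\le C(K/\kappa)^2$, and $[S]_K^+\le C\eta$ follows.

Again on all of $\Omega\times D_0$, define the Hermitian matrices
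\[
E=(e^{-S}Pe^S-P)-\int_0^1(e^{-tS}Re^{tS}-R)\,dt,\qquad P_+=P^>+E.
\]
Expanding the exponentials and using \eqref{prod}, we find
$[E]_K\le2(e^{C\eta}-1)[P]_K\le C\eta[P]_K$. The two bounds on $P_+$ follow from
\eqref{tail} and from $\hat P_+(0)=\hat E(0)$.

On $\GG(N,K,\kappa)$ we have $\Delta_{ab}(l)\hat S_{ab}(l)=-\hat R_{ab}(l)$, that is,
$NS-SN-\ii\omega\cdot\partial_\theta S=-R$. Therefore, in $\LL(\HH^1,\HH^{-1})$,
\[
\frac d{dt}N^{e^{tS}}=e^{-tS}(NS-SN-\ii\omega\cdot\partial_\theta S)e^{tS}=-e^{-tS}Re^{tS}.
\]
Integrate over $[0,1]$ and add $e^{-S}Pe^S$. The result is $(N+P)^{e^S}=N+Z+P_+$.
\end{proof}

\subsection{Proof of Theorem \ref{KAM}}
The case $\e=0$ is trivial, so let $\e>0$ be small. Put
$\sigma=\frac12(n+3)(2+\alpha^{-1})$. Then $\sigma\ge28$, and $\beta\ge14\sigma$ by
\eqref{beta}. For $j\ge0$ set
\[
K_j=4^j,\qquad\kappa_j=\e^{1/6}K_j^{-\sigma},\qquad\e_j=M\e\,2^{(1-\beta)j}.
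\]
Starting from $N_0=T$ and $P_0=\e P$, we construct Hermitian $P_j$ with
\[
[P_j]_{K_j}\le\e_j,\qquad Z_j=\diag\hat P_j(0),\qquad N_{j+1}=N_j+Z_j.
\]
Suppose that $P_0,\dots,P_j$ are constructed. Then
$|N_j-T|_\alpha\le\sum_i\e_i\le2M\e\le\frac14$. Since $6\sigma+6\le\beta/2$,
\begin{equation}\label{eta}
\eta_j:=K_j^2\kappa_j^{-3}[P_j]_{K_j}\le M\e^{1/2}2^{(6\sigma+5-\beta)j}
\le M\e^{1/2}2^{-j}K_j^{-\beta/4}.
\end{equation}
For $\e$ small, independently of $j$, we thus have $\eta_j\le1$ and $C\eta_j\le2^{-\beta}$.
Lemma \ref{step} gives $S_j$ and $P_{j+1}$ with
$[P_{j+1}]_{K_{j+1}}\le2^{1-\beta}\e_j=\e_{j+1}$. This completes the induction.

(i) Let $\GG_\e=\bigcap_j\GG(N_j,K_j,\kappa_j)$. By Lemma \ref{measure} and the choice of
$\sigma$, the $j$th set removes measure at most $c(n)4^{-j}\e^{\alpha/(3(1+2\alpha))}$ from
each section. Summing over $j$ gives \eqref{meas}.

(ii) As $\hat S_j(l)=0$ for $|l|>2K_j$, \eqref{eta} gives
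\[
\|S_j\|_*\le(3K_j)^{\beta/4}[S_j]^+_{K_j}\le C\e^{1/2}2^{-j}.
\]
Let $U_j=e^{S_0}\cdots e^{S_{j-1}}$. By \eqref{prod}, $U_j^{\pm1}-\id$ converge in
$\|\cdot\|_*$ to $U^{\pm1}-\id$, where $U$ is unitary and $\|U^{\pm1}-\id\|_*\le C\e^{1/2}$.

(iii) Let $Q=\e^{-1}\sum_{j\ge0}Z_j$. We have $Z_0=\e\diag\hat P(0)$, and Lemma \ref{step}
gives $\sum_{j\ge0}|Z_{j+1}|_\alpha\le C\sum_j\eta_j\e_j\le C\e^{3/2}$.

Finally, $(T+\e P)^{U_j}=N_j+P_j$ on $\GG_\e$ for every $j$. By Lemma \ref{algebra}(ii),
$U_j^{\pm1}$ converge in $C^1(\T^n,\LL(\HH^p))$ for $p=\pm1$, and $N_j+P_j\to T+\e Q$ in
$\LL(\HH^1,\HH^{-1})$. Passing to the limit gives $(T+\e P)^U=T+\e Q$. \qed

\section{Application to the harmonic oscillator: proof of the main results}\label{sApp}

Take $\Omega=\Omega_\gamma$. Equation \eqref{maineq} reads $\ii\partial_tu=(T+\e P(\omega t))u$,
where $P$ is the real symmetric matrix
\[
P_{ab}(\theta)=\int_\R\la x\ra^\mu W(\nu x,\theta)h_a(x)h_b(x)\,dx.
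\]
Its entries are continuous in $\nu$ and independent of $\omega$.

\begin{lemma}\label{Pnorm}
Under the hypotheses of Theorem \ref{main}, $[P]_1<\infty$ and $\diag P=0$.
\end{lemma}

\begin{proof}
The Fourier coefficients of $W$ satisfy $|\hat W(k,l)|\le C(1+|k|+|l|)^{-s}$, and
$\hat W(0,l)=0$ by \eqref{odd}. Hence
\[
\hat P_{ab}(l)=\sum_{k\ne0}\hat W(k,l)\int_\R\la x\ra^\mu e^{\ii(k\cdot\nu)x}h_ah_b\,dx.
\]
On $\Omega_\gamma$ we have $|k\cdot\nu|^{-1/2}\le\gamma^{-1/2}|k|^{\tau/2}$, so
Lemma \ref{critical} yields
\[
[P]_1\le C\sum_{k,l}(1+|k|+|l|)^{\beta+\tau/2-s}<\infty.
\]
The integrand of $P_{aa}$ is odd in $x$, so $P_{aa}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{KAM} and put $\Psi=U^{-1}$. By \eqref{change}, equations \eqref{maineq}
and \eqref{reduced} are equivalent on $\GG_\e$. Since
$\|e^{\ii l\cdot\theta}\|_{C^\iota}\le C(1+|l|)^{\iota}$, Lemma \ref{algebra}(ii) and
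$\|U^{\pm1}-\id\|_*\le C\e^{1/2}$ give \eqref{Psi} and the invertibility on $\HH^p$.

As $\diag P=0$, we have $\|Q_{aa}\|_\CC\le C\e^{1/2}a^{-2\alpha}$. The norm of a diagonal
matrix $F$ in $\LL(\HH^p,\HH^{p+4\alpha})$ is $\sup_aa^{2\alpha}|F_{aa}|$. This proves
\eqref{Q}. The bound on the second derivatives of $Q_{aa}$ and Taylor's formula show that
$Q$ is $C^1$ on $D_0$ in this operator norm.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $\Omega$ be a point. Lemma \ref{critical} gives
$[P]_1\le C\sum_l(1+|l|)^{\beta-s}<\infty$. The preceding proof applies, except that
$\diag\hat P(0)$ need not vanish, so that Theorem \ref{KAM} gives $|Q|_\alpha\le C$.
\end{proof}

\section{Estimates on Hermite functions}\label{sHer}

In this section all constants $C$ are absolute. We write $\chi(k)=1+|k|^{-1/2}$ and
\[
J_{ab}(k)=\int_\R e^{\ii kx}h_a(x)h_b(x)\,dx.
\]

\subsection{The integral without weight}

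\begin{lemma}\label{unweighted}
For $k\ne0$ and $a,b\ge1$ we have $|J_{ab}(k)|\le C\chi(k)(a+b)^{-1/6}$.
\end{lemma}

\begin{proof}
By symmetry and conjugation we may assume that $a\ge b$ and $k>0$. Put $m=a-1$, $j=b-1$
and $r=k/\sqrt2$. Since $|J_{ab}|\le1$, we may also assume that $m\ge1$. It then suffices
to prove $|J_{ab}(k)|\le C\chi(r)m^{-1/6}$.

(a) \emph{A Taylor coefficient.} The generating function
\[
\sum_{m\ge0}h_{m+1}(x)\frac{z^m}{\sqrt{m!}}=\pi^{-1/4}e^{-x^2/2+\sqrt2xz-z^2/2}
\]
converges in $L^2(\R)$ for every complex $z$. Multiply its values at $-\ii z$ and $\ii w$,
and integrate against $e^{\ii kx}$. The Gaussian integral gives
\[
\sum_{m,j\ge0}(-\ii)^m\ii^jJ_{m+1,j+1}(k)\frac{z^mw^j}{\sqrt{m!\,j!}}=e^{z(w+r)-rw-r^2/2}.
\]
So $|J_{ab}(k)|$ is the modulus of the coefficient of $w^j$ in
$\sqrt{j!/m!}\,(w+r)^me^{-rw-r^2/2}$. By Stirling's formula,
\begin{equation}\label{stirling}
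\frac{\rho^me^{-\rho}}{m!}\le\frac{m^me^{-m}}{m!}\le Cm^{-1/2}\qquad(\rho\ge0).
\end{equation}
If $j=0$, then $|J_{ab}(k)|^2=r^{2m}e^{-r^2}/m!\le Cm^{-1/2}$ and we are done. From now on
$1\le j\le m$.

(b) \emph{The circle $|w|^2=j$.} Put $w=\sqrt j\,e^{\ii t}$ and
\[
G(t)=\sqrt{\frac{j!}{m!}}\,(w+r)^me^{-rw-r^2/2}w^{-j},\qquad
\rho(t)=|w+r|^2=j+r^2+2r\sqrt j\cos t.
\]
Cauchy's formula and $G(-t)=\overline{G(t)}$ give
$|J_{ab}(k)|\le\frac1\pi|\int_0^\pi G\,dt|$. On this circle $G$ has two properties.
First, by \eqref{stirling} and Stirling's formula for $j!$,
\begin{equation}\label{size}
|G|^2=\frac{j!}{j^je^{-j}}\cdot\frac{\rho^me^{-\rho}}{m!}\le C\Big(\frac jm\Big)^{1/2}.
\end{equation}
Second, $rw+j=w(r+\bar w)$, so that
\[
(w+r)G'=\ii\big(mw-(w+r)(rw+j)\big)G=\ii w(m-\rho)G.
\]
Wherever $\rho\ne m$, this says that
\begin{equation}\label{ode}
G=\phi\,G',\qquad\phi=-\ii\,\frac{1+r/w}{m-\rho}.
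\end{equation}

(c) \emph{Integration by parts.} Let $H>0$. The function $\rho$ decreases on $[0,\pi]$, so
$\{t\in[0,\pi]:|m-\rho(t)|\le H\}$ is empty or an interval $[t_1,t_2]$. In the latter case
\[
\frac{2(t_2-t_1)^2}{\pi^2}\le2\sin^2\frac{t_2-t_1}2\le\cos t_1-\cos t_2\le\frac H{r\sqrt j}.
\]
The rest of $[0,\pi]$ consists of at most two intervals. On each of them $1/(m-\rho)$ is
monotone and at most $1/H$ in modulus. Since $|w|\ge1$, on each of them
$\sup|\phi|+\int|\phi'|\,dt\le C(1+r)/H$. We use \eqref{size} on $[t_1,t_2]$. On the other
intervals we integrate \eqref{ode} by parts and then use \eqref{size}. This gives
\[
|J_{ab}(k)|\le C\Big(\frac jm\Big)^{1/4}\Big(\frac{H^{1/2}}{r^{1/2}j^{1/4}}+\frac{1+r}H\Big).
\]
With $H=(1+r)j^{1/6}$ the right side is at most
$C\chi(r)j^{1/12}m^{-1/4}\le C\chi(r)m^{-1/6}$.
\end{proof}

\subsection{Proof of Lemma \ref{critical}}
The case $\mu=0$ is Lemma \ref{unweighted}, so let $\mu>0$. Put $\lambda=a+b$ and
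\[
\Phi_{ab}(t)=\int_\R e^{-t\la x\ra^2}e^{\ii kx}h_ah_b\,dx,\qquad t\ge0.
\]
For $t>0$ we have $e^{-tx^2}=\int e^{\ii\xi x}g_t(\xi)\,d\xi$, where
$g_t(\xi)=(4\pi t)^{-1/2}e^{-\xi^2/4t}$. Hence
\[
\Phi_{ab}(t)=e^{-t}\int_\R J_{ab}(k+\xi)g_t(\xi)\,d\xi.
\]
The function $g_t$ has integral one and satisfies $g_t(\xi)\le C/|\xi|$. Where
$|k+\xi|\ge|k|/2$ we have $\chi(k+\xi)\le2\chi(k)$. Where $|k+\xi|<|k|/2$ we have
$g_t(\xi)\le C/|k|$. It follows that $\int\chi(k+\xi)g_t(\xi)\,d\xi\le C\chi(k)$, and
Lemma \ref{unweighted} gives
\begin{equation}\label{Phi}
|\Phi_{ab}(t)|\le C\chi(k)\lambda^{-1/6}\qquad(t\ge0).
\end{equation}

Next, $xh_b=\sqrt{b/2}\,h_{b+1}+\sqrt{(b-1)/2}\,h_{b-1}$. So $\la x\ra^2h_b$ is a
combination of the $h_c$ with $c\ge1$ and $c\in\{b-2,b,b+2\}$, with coefficients at most
$Cb$. Then $-\Phi_{ab}'$ is the same combination of the $\Phi_{ac}$, and \eqref{Phi} gives
$|\Phi_{ab}'(t)|\le C\chi(k)\lambda^{5/6}$. Together the two bounds yield
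\[
|\Phi_{ab}(0)-\Phi_{ab}(t)|\le C\chi(k)\lambda^{-1/6}\min(1,\lambda t)
\le C\chi(k)\lambda^{-1/6}(1-e^{-\lambda t}).
\]
By scaling, there is $c_\mu>0$ such that
\[
y^{\mu/2}=c_\mu\int_0^\infty(1-e^{-ty})\,t^{-1-\mu/2}\,dt\qquad(y>0).
\]
We use this identity first with $y=\la x\ra^2$, together with Fubini's theorem, and then
with $y=\lambda$:
\[
\Big|\int_\R\la x\ra^\mu e^{\ii kx}h_ah_b\,dx\Big|
=c_\mu\Big|\int_0^\infty\frac{\Phi_{ab}(0)-\Phi_{ab}(t)}{t^{1+\mu/2}}\,dt\Big|
\le C\chi(k)\lambda^{\mu/2-1/6}.
\]
Since $\frac\mu2-\frac16=-2\alpha$, the lemma is proved. \qed

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{algebra}]
The inequality $x^{-\alpha}y^{-1}\le x^{-1-\alpha}+y^{-1-\alpha}$ for $x,y>0$ shows that
\begin{equation}\label{sum}
\sup_{a\ge1}\sum_{c\ge1}\frac{c^{-\alpha}}{1+|a-c|}<\infty.
\end{equation}

(i) Since $(a+c)(c+b)\ge c(a+b)$,
\[
\sum_c\|E_{ac}F_{cb}\|_\CC\le\frac{4|E|_{\alpha+}|F|_\alpha}{(a+b)^{2\alpha}}
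\sum_c\frac{c^{-2\alpha}}{1+|a-c|}.
\]
With \eqref{sum} this bounds $|EF|_\alpha$, and transposition bounds $|FE|_\alpha$. For
$|EF|_{\alpha+}$, use $1+|a-b|\le(1+|a-c|)+(1+|c-b|)$ and apply the same estimate to each
of the two resulting sums.

(ii) Consider the matrices
\[
V_{ab}=\frac{(a+b)^{-\alpha}}{1+|a-b|},\qquad V'_{ab}=(ab)^{-1/2-\alpha}.
\]
The first is bounded on $\ell^2$ by \eqref{sum} and Schur's test, and the second is
Hilbert--Schmidt. The norm of $E$ in $\LL(\HH^p,\HH^q)$ is the $\ell^2$ operator norm of
$(a^{q/2}E_{ab}b^{-p/2})$. For $|p|\le1$ we have
$(a/b)^{p/2}\le\max(a/b,b/a)^{1/2}\le1+|a-b|/\sqrt{ab}$. Therefore
\begin{gather*}
a^\alpha|E_{ab}|\le|E|_{\alpha+}V_{ab},\qquad
(a/b)^{p/2}|E_{ab}|\le|E|_{\alpha+}(V_{ab}+V'_{ab}),\\
(ab)^{-1/2}|F_{ab}|\le|F|_\alpha V'_{ab},
\end{gather*}
which gives the three bounds. They hold for the absolute values of the entries, so the
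matrix products used in Section \ref{sKAM} agree with the compositions of the
corresponding operators.
\end{proof}

\end{document}
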